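\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A case of Dynamical Andr\'e-Oort: an elementary proof]{An elementary proof of a case of the Dynamical Andr\'e-Oort Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Postcritically finite polynomials, Mandelbrot set, Fekete's theorem}
\subjclass[2020]{Primary 37P45; Secondary 37F46}

\begin{abstract}
Ghioca, Krieger and Nguyen showed that the rotations of order dividing $d-1$ are the only non-constant polynomials $h$ for which $z^d+t$ and $z^d+h(t)$ are simultaneously postcritically finite for infinitely many $t$. We give a short proof which uses only the product formula, the Vandermonde determinant, and the first term of an expansion in $1/t$. The same expansion recovers their theorem that a multibrot set is never a filled Julia set.
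\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Dynamical Andr\'e-Oort Conjecture of Baker and DeMarco \cite{BD13} describes the families of rational maps in which the postcritically finite maps are Zariski dense. The polynomial $z^d+t$ is \emph{postcritically finite (PCF)} when the orbit of its critical point $0$ is a finite set. In Sections~\ref{proof section} and~\ref{leading section} we give an elementary proof of the main theorem of Ghioca, Krieger and Nguyen \cite{GKN}.

\begin{thm}[Ghioca-Krieger-Nguyen]
\label{main result}
Fix an integer $d\ge 2$ and a non-constant $h\in\C[t]$. Suppose that the set of $c\in\C$ for which $z^d+c$ and $z^d+h(c)$ are both PCF is infinite. Then $h(t)=\zeta t$ with $\zeta^{d-1}=1$.
\end{thm}

The method also yields the other principal result of \cite{GKN}. Write $\M_d$ for the \emph{$d$-th multibrot set}, consisting of those $c\in\C$ for which $0$ has bounded orbit under $z^d+c$. The \emph{filled Julia set} of a polynomial consists of the points whose orbit under that polynomial is bounded.

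\begin{thm}[Ghioca-Krieger-Nguyen]
\label{MnotJ}
If $d\ge2$ and $h\in\C[t]$ satisfies $h^{-1}(\M_d)=\M_d$, then $h(t)=\zeta t$ with $\zeta^{d-1}=1$. In particular, no polynomial has filled Julia set $\M_d$.
\end{thm}

In \cite{GKN}, Theorem~\ref{main result} is reduced to Theorem~\ref{MnotJ} by a result of Ghioca, Hsia and Tucker \cite{GHT15}, which rests on the equidistribution of points of small height. The non-linear case of Theorem~\ref{MnotJ} is then proved either with the landing theory of external rays and Bang's theorem, or with Sullivan's no-wandering-domains theorem and the Medvedev-Scanlon classification of invariant curves. We use none of these tools. Our proof of Theorem~\ref{main result} also needs no heights, potential theory or complex analysis, and it does not pass through Theorem~\ref{MnotJ}, which we prove separately in Section~\ref{Mandelbrot section}.

The idea is already visible for $d=2$ and $h(t)=t+1$. Let $S$ be the set in Theorem~\ref{main result}, and let $P_n(t)$ be the image of $t$ under the $n$-th iterate of $z^d+t$. If $S$ is infinite, a discriminant estimate shows that the leading coefficient of a polynomial is bounded by its supremum on $S$ (Proposition~\ref{Fekete}). But $P_n(t+1)-P_n(t)$ is bounded by $4$ on $S$ and has leading coefficient $2^n$. In general we write $\deg h=ed^s$ with $d\nmid e$, and compare $P_n\circ h$ with $P_{n+s}^e$. Unless $h$ is one of the expected rotations, the resulting leading coefficients are either unbounded, or one of them equals $e/d$ (Proposition~\ref{expansion}). The discriminant estimate excludes the first possibility at an archimedean place, and the second at a place dividing $d$.

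Much more general theorems are now known. Ghioca, Krieger, Nguyen and Ye \cite{GKNY} replaced the graph of $h$ by an arbitrary plane curve, again using external rays, and for $d=2$ DeMarco and Mavraki \cite{DM} treated subvarieties of any dimension. The conjecture of Baker and DeMarco was proved for curves of polynomials by Favre and Gauthier \cite{FG}, and a proof in full generality has just been given by Ji and Xie \cite{JX}. Like the first result in this direction \cite{BD11}, all these works depend on arithmetic equidistribution. Luo \cite{Luo} obtained a local form of Theorem~\ref{MnotJ}: the boundary of the Mandelbrot set has no non-trivial local conformal symmetry. We do not reprove any of these extensions.

Both halves of our argument have antecedents. Proposition~\ref{Fekete} is a form of Fekete's theorem \cite{Fekete}, whose adelic version can be found in Baker and Hsia \cite[Proposition~6.1]{BH}, and our proof of it follows the classical one. Noytaptim and Petsche \cite{NP} applied Fekete's argument to totally real PCF parameters. Algebraic relations between orbits were extracted from expansions at $t=\infty$ by Ghioca, Hsia and Tucker \cite{GHT13} and by Baker and DeMarco \cite{BD13}, starting from an identity between B\"ottcher coordinates supplied by equidistribution. The proof of Proposition~\ref{expansion}(a) and the last step of Section~\ref{Mandelbrot section} adapt their idea. Laurent coefficients at infinity are also used for linear $h$ in \cite{GKN}. What appears to be new here is to apply Fekete's bound directly to the polynomials \eqref{Qn}, at both infinite and finite places.

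\section{Proof of Theorem~\ref{main result}}
\label{proof section}

This section reduces Theorem~\ref{main result} to two propositions, both proved in Section~\ref{leading section}. Fix $d\ge 2$ and define
$$P_0=t,\qquad P_{n+1}=P_n^d+t.$$
Thus $P_n\in\Z[t]$ is monic of degree $d^n$, and $0,P_0(c),P_1(c),\dots$ is the orbit of $0$ under $z^d+c$. The set $\cP$ of $c\in\C$ for which $z^d+c$ is PCF consists of the roots of the polynomials $P_n-P_m$ with $n>m$. So $\cP$ is a subset of $\Qbar$ stable under $\Gal(\Qbar/\Q)$.

For each place $v$ of a number field $K\subset\Qbar$, we fix an absolute value $|\cdot|_v$ on $\Qbar$ which induces $v$ and extends the usual or a $p$-adic absolute value of $\Q$. The product formula says that $\sum_v n_v\log|\alpha|_v=0$ for $\alpha\in K^*$, where the $n_v\ge1$ are the local degrees. For all $c\in\cP$ and $n\ge 0$ we have
\begin{equation}
\label{orbit bound}
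|P_n(c)|_v\le
\begin{cases}
2&\text{if $v$ is archimedean,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, $R=\sup_n|P_n(c)|_v$ is finite, and the identity $P_n^d=P_{n+1}-P_0$ gives $R^d\le 2R$ in the first case and $R^d\le R$ in the second.

We write $\lc(Q)$ for the leading coefficient of a polynomial $Q$, with $\lc(0)=0$. The first proposition is arithmetic.

\begin{prop}
\label{Fekete}
Let $K$ be a number field, and let $S\subseteq\cP$ be infinite and stable under $\Gal(\Qbar/K)$. Then for every $Q\in K[t]$ and every place $v$ of $K$,
$$|\lc(Q)|_v\le\sup_{c\in S}|Q(c)|_v.$$
\end{prop}

The second is a formal computation. Given a non-constant $h\in\C[t]$, write $\lambda=\lc(h)$ and $D=\deg h=ed^s$, where $s\ge0$ and $d\nmid e$, and put
\begin{equation}
\label{Qn}
Q_n=\lambda^{-d^n}\,(P_n\circ h)-P_{n+s}^{\,e}\qquad(n\ge0).
\end{equation}
This is a difference of two monic polynomials of degree $Dd^n$.

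\begin{prop}
\label{expansion}
Suppose that the sequence $\lc(Q_n)$ is bounded in $\C$.
\begin{itemize}
\item[(a)] If $e=1$, then $h(t)=\lambda t$ and $\lambda^{d-1}=1$.
\item[(b)] If $e\ge 2$, then $\lc(Q_1)=e/d$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main result}]
By hypothesis $S=\cP\cap h^{-1}(\cP)$ is infinite. Lagrange interpolation at $D+1$ points of $S$ shows that the coefficients of $h$ lie in a number field $K\subset\C$. Then $S$ is stable under $\Gal(\Qbar/K)$, and the bounds \eqref{orbit bound} hold on $S$ for both $P_n$ and $P_n\circ h$.

Proposition~\ref{Fekete} applied to $P_n\circ h$ gives $|\lambda|_v^{d^n}\le2$ for all $n$ and $v$. Hence $|\lambda|_v\le 1$ for all $v$, and by the product formula $|\lambda|_v=1$ for all $v$. Proposition~\ref{Fekete} applied to $Q_n$ now gives
$$|\lc(Q_n)|_v\le
\begin{cases}
2+2^e&\text{if $v$ is archimedean,}\\
1&\text{otherwise.}
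\end{cases}$$
So the $\lc(Q_n)$ are algebraic integers, and they are bounded in $\C$. Since $e/d$ is not an algebraic integer, Proposition~\ref{expansion}(b) forces $e=1$, and Proposition~\ref{expansion}(a) gives the theorem.
\end{proof}

\section{Discriminants and leading coefficients}
\label{leading section}

We now prove the two propositions, beginning with the discriminant estimate.

\begin{proof}[Proof of Proposition~\ref{Fekete}]
Since $S$ is an infinite union of finite Galois orbits, for infinitely many $N$ we can choose an $N$-element subset $\{c_1,\dots,c_N\}\subset S$ stable under $\Gal(\Qbar/K)$. For these $N$, and for each place $w$ of $K$, put
$$\Delta_N=\prod_{i<j}(c_j-c_i)^2\in K^*,\qquad \delta_w=\limsup_{N\to\infty}\frac{\log|\Delta_N|_w}{N^2}.$$

We claim that if $B\in K[t]$ is monic of degree $m\ge1$ and $|B|_w\le r$ on $S$, where $r>0$, then
\begin{equation}
\label{Vandermonde}
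\delta_w\le\frac{\log r}{m}.
\end{equation}
For $k=qm+j$ with $0\le j<m$, let $B_k=t^jB^q$. On $S$ we have $|t|_w\le2$ by \eqref{orbit bound}, and so $|B_k|_w\le 2^jr^q\le Cr^{k/m}$ with $C$ independent of $k$. As $B_k$ is monic of degree $k$, column operations on the Vandermonde matrix give $\Delta_N=\det\big(B_k(c_i)\big)^2$, where $1\le i\le N$ and $0\le k<N$. Expanding the determinant, we get
$$|\Delta_N|_w\le (N!\,C^N)^2\,r^{N(N-1)/m},$$
which proves \eqref{Vandermonde}.

Taking $B=P_n$ and $r=2$, and letting $n\to\infty$, we see that $\delta_w\le0$ for every $w$. Let $W$ be the finite set consisting of $v$ and the archimedean places. By \eqref{orbit bound} we have $|\Delta_N|_w\le1$ for $w\notin W$, so the product formula gives $\sum_{w\in W}n_w\log|\Delta_N|_w\ge0$. Therefore
$$0\le\sum_{w\in W}n_w\delta_w\le n_v\delta_v.$$
By \eqref{Vandermonde} with $w=v$, every non-constant monic $B\in K[t]$ thus has $\sup_S|B|_v\ge1$. If $Q$ is non-constant we take $B=Q/\lc(Q)$, and if $Q$ is constant there is nothing to prove.
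\end{proof}

For Proposition~\ref{expansion} we work in the field $\C((1/t))$ of formal Laurent series, where $O(t^k)$ denotes a series involving only exponents at most $k$. Put
$$x_n=P_{n+s},\qquad y_n=P_n\circ h,\qquad u_n=\frac{\lambda^{-d^n}y_n}{x_n^e}=1+\frac{Q_n}{x_n^e}.$$
Then $u_n=1+O(t^{-1})$, and since $x_n$ is monic, $\lc(Q_n)$ is the leading coefficient of $u_n-1$. From $x_{n+1}=x_n^d+t$ and $y_{n+1}=y_n^d+h$ we obtain
\begin{equation}
\label{recursion}
u_{n+1}=u_n^d\cdot\frac{1+h/y_n^d}{(1+t/x_n^d)^e}.
\end{equation}
Here $t/x_n^d=t^{-a_n}+O(t^{-a_n-1})$ and $h/y_n^d=O(t^{-b_n})$, where
$$a_n=d^{n+s+1}-1,\qquad b_n=D(d^{n+1}-1).$$
The numbers $m_n=\min(a_n,b_n)$ are positive and strictly increasing.

\begin{lemma}
\label{close}
If the sequence $\lc(Q_n)$ is bounded, then $u_n=1+O(t^{-m_n})$ for all $n$.
\end{lemma}

\begin{proof}
Otherwise, for some $n$ we have $u_n=1+\gamma t^{-k}+O(t^{-k-1})$ with $\gamma\ne0$ and $1\le k<m_n$. The fraction in \eqref{recursion} is $1+O(t^{-m_n})$, so $u_{n+1}=1+d\gamma t^{-k}+O(t^{-k-1})$. As $k<m_{n+1}$, the argument repeats. Hence $\lc(Q_{n+j})=d^j\gamma$ for all $j\ge0$, and this is unbounded.
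\end{proof}

\begin{proof}[Proof of Proposition~\ref{expansion}]
(a) If $e=1$, then $m_n=b_n$, and $b_n>Dd^n=\deg x_n$ for $n\ge1$. For such $n$, Lemma~\ref{close} shows that the polynomial $Q_n=x_n(u_n-1)$ is $O(t^{-1})$, and hence zero. So $y_n=\lambda^{d^n}x_n$ for all $n\ge1$, and therefore
$$h=y_{n+1}-y_n^d=\lambda^{d^{n+1}}(x_{n+1}-x_n^d)=\lambda^{d^{n+1}}t.$$
Thus $h=\lambda t$, and the cases $n=1,2$ give $\lambda=\lambda^{d^3}=(\lambda^{d^2})^d=\lambda^d$.

(b) If $e\ge2$, then $b_1\ge 2d^s(d^2-1)\ge d^{s+2}>a_1$, so $m_1=a_1$. By Lemma~\ref{close} we can write $u_1=1+\gamma t^{-a_1}+O(t^{-a_1-1})$ and $u_2=1+O(t^{-a_1-1})$. Comparing the coefficients of $t^{-a_1}$ in \eqref{recursion} for $n=1$ gives $0=d\gamma-e$. So $\gamma=e/d$, which is non-zero and therefore equals $\lc(Q_1)$.
\end{proof}

The proof of Theorem~\ref{main result} is now complete.

\section{Polynomials preserving the $d$-th multibrot set}
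\label{Mandelbrot section}

In this section we deduce Theorem~\ref{MnotJ} from Lemma~\ref{close}. The finite places are no longer available, so we exclude $e\ge2$ by carrying the expansion further. In place of Proposition~\ref{Fekete} we use the following properties of the logarithmic capacity of compact subsets of $\C$ (see \cite[Sections~5.1 and~5.2]{Ransford}). Capacity is monotone, it is continuous along decreasing sequences, it equals $r$ for a closed disk of radius $r$, and for a non-constant polynomial $Q$ it satisfies
\begin{equation}
\label{capacity}
\capa Q^{-1}(E)=\left(\frac{\capa E}{|\lc(Q)|}\right)^{1/\deg Q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MnotJ}]
The second assertion follows from the first, because the filled Julia set of $h$ is its own preimage under $h$, and that of a rotation is $\C$.

We first recall why $\capa\M_d=1$. Let $E_n=\{c\in\C:|P_n(c)|\le2\}$. The proof of \eqref{orbit bound} shows that $\M_d=\bigcap_nE_n$. If $|c|>2$, then $|P_n(c)|\ge|c|$ for all $n$, by induction. So $c\in E_{n+1}$ implies $|c|\le 2$, then $|P_n(c)|^d\le4$, and hence $c\in E_n$. Therefore $\capa\M_d=\lim\capa E_n=\lim 2^{1/d^n}=1$.

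Suppose $h^{-1}(\M_d)=\M_d$. Then $h$ is non-constant, and we keep the notation of the previous sections. By \eqref{capacity} we have $|\lambda|=1$. So $Q_n$ maps $\M_d$ into the closed disk of radius $2+2^e$ about $0$. This gives $|\lc(Q_n)|\le2+2^e$, trivially if $Q_n$ is constant and by \eqref{capacity} otherwise. By Proposition~\ref{expansion}(a), it remains to derive a contradiction when $e\ge2$.

Fix $j\ge1$ with $d^j\ge e$. Define $F_i\in\Z[\tau,w]$ by $F_1=1+\tau$ and $F_{i+1}=F_i^d+\tau w^{d^i-1}$. By induction,
$$x_{n+j}=x_n^{d^j}F_j(tx_n^{-d},x_n^{-d})\qquad\text{and}\qquad F_j(\tau,0)=(1+\tau)^{d^{j-1}}.$$
Let $G=F_j^{e/d^j}\in\Q[[\tau,w]]$ be given by the binomial series, so that $G(\tau,0)=(1+\tau)^{e/d}$. Then $G(tw,w)=\sum_{k\ge0}A_k(t)w^k$, where $A_k$ is a polynomial of degree exactly $k$, because its coefficient of $t^k$ is $\binom{e/d}{k}\neq0$.

We have $m_{n+j}\ge b_n$ by the choice of $j$, so $u_{n+j}=1+O(t^{-b_n})$ by Lemma~\ref{close}. The recursion for $y_n$ gives $y_{n+j}=y_n^{d^j}(1+O(t^{-b_n}))$. Hence
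$$\big(\lambda^{-d^n}y_n\big)^{d^j}=x_{n+j}^e\big(1+O(t^{-b_n})\big).$$
Take $d^j$-th roots with leading coefficient $1$, and write $N=\deg x_n$, so that $b_n=edN-D$. We get
$$\lambda^{-d^n}y_n=\sum_{k\ge0}A_k(t)\,x_n^{e-dk}+O\big(t^{D-e(d-1)N}\big).$$
The $k$-th summand has degree $k-(dk-e)N$, which is strictly decreasing in $k$, and the summands with $k<e/d$ are polynomials. For $k=\lceil e/d\rceil$ we have
$$1\le dk-e\le d-1<e(d-1).$$
So for large $n$ the degree of this summand is negative and exceeds $D-e(d-1)N$. The right-hand side then contains a negative power of $t$ with non-zero coefficient, which is impossible because $y_n$ is a polynomial.
\end{proof}

\end{document}
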